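\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\wt}{wt}
\newtheorem{proposition}{Proposition}[section]

\title{Nonexistence of extremal qubit states using the spin flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} For $n\in\N$, let $d(n)$ be the largest $d$ for which some pure state of $n$ qubits has all its marginals on $d-1$ qubits maximally mixed. Rains proved that $d(6m+1)\le 2m+2$, and Huber, G\"uhne and Siewert that $d(7)=3$. We prove that $d(13)=5$, $d(19)=7$, $d(25)\le 9$ and $d(31)\le 11$. So there are no pure $((13,1,6))$, $((19,1,8))$, $((25,1,10))$ or $((31,1,12))$ quantum codes, additive or not.

This completes the determination of $d(n)$ for $n\le 22$. The proofs can be checked by hand.

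\section{Introduction}

Fix $n\in\N$, and let $I,X,Y,Z$ be the $2\times2$ identity matrix and the three Pauli matrices. A \emph{word} is a tensor product $\tau=\tau_1\otimes\cdots\otimes\tau_n$ with all $\tau_i\in\{I,X,Y,Z\}$. Its \emph{weight} $\wt(\tau)$ counts the factors different from $I$, and $\mathbf 1$ is the word of weight $0$. The \emph{distance} between words $\sigma$ and $\tau$ counts the positions where they differ. Up to a scalar of modulus $1$, the product $\sigma\tau$ is a word whose weight equals this distance. A \emph{state} is a unit vector $\psi\in(\C^2)^{\otimes n}$, and we write $\langle x,y\rangle:=x^*y$. We call $\psi$ an \emph{$(n,d)$-state} if
\begin{align}\label{uniform}
\langle\psi,\tau\psi\rangle=0\quad\text{for all words $\tau$ with $0<\wt(\tau)<d$}.
\end{align}
Equivalently, all marginals of $\psi$ on $d-1$ qubits are maximally mixed. Such a state is also known as a \emph{$(d-1)$-uniform state}, or as a pure $((n,1,d))$ quantum code (see~\cite{scott,snzz}). Then $d(n)$ is the largest $d$ for which an $(n,d)$-state exists.

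Using the shadow enumerator, Rains~\cite{rains99} proved that
\begin{align}\label{rains}
d(n)\le\begin{cases}2\lfloor n/6\rfloor+3&\text{if $n\equiv5\pmod 6$},\\ 2\lfloor n/6\rfloor+2&\text{otherwise}.\end{cases}
\end{align}
A state attaining this bound is called \emph{extremal}. Stabilizer states, which correspond to additive self-dual codes over the field of four elements, give extremal states for all $2\le n\le22$ except $n=7,13,19$~\cite[Table III]{crss}. Extremal stabilizer states are known not to exist for these three lengths, or for $n=25$ (see~\cite{crss,grassl}). For a stabilizer state the shadow is a set of words, so that counting arguments are available. These arguments do not apply to general states.

The case $n=7$ was settled by Huber, G\"uhne and Siewert~\cite{hgs}, who showed that there is no $(7,4)$-state. Another proof follows from the semidefinite programming bounds of Angl\`es Munn\'e, Nemec and Huber~\cite{anh}, which were computed for lengths up to $19$ in~\cite{ah}. Recently Lewis~\cite{lewis} used identities on several copies of a state, some of them spin flipped, to find the most entangled states of four and of seven qubits.

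After $n=7$, the first length not decided by~\eqref{rains} and the known constructions is $n=13$. We show that
\begin{align}\label{main}
\text{there is no extremal state of length $13$, $19$, $25$ or $31$.}
\end{align}
We know of no earlier proof for general states at any of these lengths. The proof has two ingredients. First, the equations of the linear programming bound already hold between vectors, before inner products are taken. This forbids shadow weight $1$. Secondly, the packing bounds on the shadow of a stabilizer state have a counterpart for arbitrary states, given by Bessel's inequality.

\section{The linear programming equations}

We start with an operator form of the duality between codes and designs (cf.~\cite{delsarte}). For a word $\tau$, put $z(\tau):=n-\wt(\tau)$. Sums over $\tau$ run over all $4^n$ words unless indicated otherwise.

\begin{proposition}\label{design}
Let $\psi$ be an $(n,d)$-state and $\rho:=\psi\psi^*$. Then for every polynomial $f$ of degree less than $d$,
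\begin{align}\label{operator}
\sum_\tau f(z(\tau))\,\tau\rho\tau=\Big(2^{-n}\sum_\tau f(z(\tau))\Big)\mathbf 1.
\end{align}
\end{proposition}

\begin{proof}
The words form an orthogonal basis of the matrix algebra, and $\rho=2^{-n}\sum_\pi\langle\psi,\pi\psi\rangle\pi$. Let $T$ be a set of $k<d$ positions, and let $W_T$ be the set of the $4^{n-k}$ words that have the letter $I$ at all positions in $T$.

Each of $X,Y,Z$ commutes with two of the four letters and anticommutes with the other two. So $\sum_{\tau\in W_T}\tau\pi\tau=0$ if $\pi_i\neq I$ for some $i\notin T$. The remaining words $\pi$ have weight less than $d$, so by~\eqref{uniform} only $\pi=\mathbf 1$ contributes. Hence
\begin{align*}
\sum_{\tau\in W_T}\tau\rho\tau=2^{-n}|W_T|\,\mathbf 1.
\end{align*}
A word $\tau$ lies in $W_T$ for exactly $\binom{z(\tau)}{k}$ sets $T$ of size $k$. Summing over $T$ gives~\eqref{operator} for $f(z)=\binom zk$. These polynomials, for $0\le k<d$, span the polynomials of degree less than $d$.
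\end{proof}

The \emph{spin flip} of $\psi$ is the state $\tilde\psi:=Y^{\otimes n}\overline\psi$, where the bar denotes entrywise complex conjugation. For a word $\tau$ and for $0\le w\le n$ we define
\begin{align*}
s_\tau:=\langle\tau\psi,\tilde\psi\rangle,\qquad v_w:=\sum_{\wt(\tau)=w}s_\tau\,\tau\psi,\qquad S_w:=\sum_{\wt(\tau)=w}|s_\tau|^2.
\end{align*}
Thus $\tau\rho\tau\tilde\psi=s_\tau\,\tau\psi$ and $S_w=\langle\tilde\psi,v_w\rangle\ge0$. The numbers $S_w$ are the coefficients of the shadow enumerator of~\cite{rains99}.

The matrix $IY$ is antisymmetric, while $XY$, $YY$ and $ZY$ are symmetric. So $\tau Y^{\otimes n}$ is antisymmetric if $z(\tau)$ is odd. Since $s_\tau=\overline\psi^{\,T}(\tau Y^{\otimes n})\overline\psi$, we obtain the well-known fact that
\begin{align}\label{parity}
s_\tau=0\quad\text{if $z(\tau)$ is odd}.
\end{align}

\subsection{Information about extremal states}

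From now on $n=6m+1$ with $m\ge1$, and $\psi$ is an $(n,2m+2)$-state. Put
\begin{align*}
c:=\frac{6m+1}{4(2m+1)}\binom{3m}{m}.
\end{align*}
For $m=1,2,3,4,5$ this number is $7/4$, $39/4$, $57$, $1375/4$, $8463/4$, respectively.

\begin{proposition}\label{vectors}
We have
\begin{align}
\sum_{j=0}^{m-1}\binom{3m-j}{2m+1}v_{2j+1}&=c\,\tilde\psi,\label{vec1}\\
\sum_{j=0}^{m}\binom{3m-j}{2m}v_{2j+1}&=8c\,\tilde\psi.\label{vec2}
\end{align}
\end{proposition}

\begin{proof}
Let $i\in\{2m,2m+1\}$. The polynomial $f(z)=\binom{z/2}{i}$ has degree $i<2m+2$, so it satisfies~\eqref{operator}. Apply both sides of~\eqref{operator} to $\tilde\psi$. By~\eqref{parity}, only words of odd weight $2j+1$ contribute, and these have $z(\tau)/2=3m-j$. Hence
\begin{align}\label{ci}
\sum_{j=0}^{3m}\binom{3m-j}{i}v_{2j+1}=c_i\,\tilde\psi,\qquad\text{where}\quad c_i:=2^{-n}\sum_{z=0}^n\binom nz3^{n-z}\binom{z/2}{i}.
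\end{align}
The terms with $3m-j<i$ vanish. In the appendix we show that $c_{2m+1}=c$ and $c_{2m}=8c$.
\end{proof}

The inner products of~\eqref{vec1} and~\eqref{vec2} with $\tilde\psi$ are equations of the linear programming bound (cf.~\cite{rains98,rains99}). The first one reads
\begin{align}\label{scalar1}
\sum_{j=0}^{m-1}\binom{3m-j}{2m+1}S_{2j+1}=c.
\end{align}
Multiply it by $2m+1$ and subtract the second one. As $(2m+1)\binom{x}{2m+1}=(x-2m)\binom{x}{2m}$, this gives
\begin{align}\label{scalar2}
\sum_{j=0}^{m-2}(m-1-j)\binom{3m-j}{2m}S_{2j+1}=(2m-7)c+S_{2m+1}\ \ge\ (2m-7)c.
\end{align}
Inner products with other vectors give further information.

\begin{proposition}\label{forbidden}
We have $S_1=0$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a word of weight $1$. Every word $\tau$ occurring in~\eqref{vec1} has weight at most $2m-1$, hence distance at most $2m$ from $\sigma$. So $\langle\sigma\psi,\tau\psi\rangle=0$ unless $\tau=\sigma$, by~\eqref{uniform}. The inner product of $\sigma\psi$ with~\eqref{vec1} therefore gives
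\begin{align*}
\binom{3m}{2m+1}s_\sigma=c\,s_\sigma.
\end{align*}
But $\binom{3m}{2m+1}=\frac{m}{2m+1}\binom{3m}{m}=\frac{4m}{6m+1}\,c\ne c$. Hence $s_\sigma=0$.
\end{proof}

For $m=1$, equation~\eqref{scalar1} says that $S_1=7/4$. So Proposition~\ref{forbidden} already recovers the nonexistence of a $(7,4)$-state~\cite{hgs}.

\section{Anticodes}

The shadow of a self-dual code is a translate of the code, so it cannot contain many words of small weight. Conway and Sloane~\cite{cs} used this to exclude binary self-dual codes. For a general state the numbers $|s_\tau|^2$ need not be $0$ or $1$. However, the averaging argument behind Delsarte's code--anticode bound~\cite{delsarte} still applies to them.

\begin{proposition}\label{anticode}
Let $\psi$ be an $(n,2m+2)$-state. Then
\begin{align}
\sum_{w\le m}S_w+\frac{m+1}{n}\,S_{m+1}&\le1,\label{bessel1}\\
\sum_{w\le m-1}S_w+\frac mn\,S_m+\frac{(m+1)(m+2)}{3n(n-1)}\,S_{m+2}&\le1.\label{bessel2}
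\end{align}
\end{proposition}

\begin{proof}
For a word $\gamma$ and a position $i$, let $F(\gamma,i)$ be the set of words that differ from $\gamma$ in at most $m$ positions other than $i$. Two words in $F(\gamma,i)$ have distance at most $2m+1$. So by~\eqref{uniform} the vectors $\tau\psi$ with $\tau\in F(\gamma,i)$ are orthonormal. As $\tilde\psi$ is a unit vector, Bessel's inequality gives
\begin{align}\label{bessel}
\sum_{\tau\in F(\gamma,i)}|s_\tau|^2\le1.
\end{align}

First take $\gamma=\mathbf 1$. A word of weight at most $m$ lies in $F(\mathbf 1,i)$ for all $n$ positions $i$. A word $\tau$ of weight $m+1$ does so for the $m+1$ positions $i$ with $\tau_i\ne I$. Averaging~\eqref{bessel} over $i$ gives~\eqref{bessel1}.

Next consider the $3n(n-1)$ pairs $(\gamma,i)$ in which $\gamma$ has weight $1$ and has its letter other than $I$ at a position $j\ne i$. A word of weight at most $m-1$ lies in $F(\gamma,i)$ for all these pairs. A word $\tau$ of weight $m$ lies in $F(\gamma,i)$ whenever $\tau_i\ne I$, which holds for a fraction $m/n$ of the pairs. A word $\tau$ of weight $m+2$ lies in $F(\gamma,i)$ whenever $\tau_i\ne I$ and $\tau_j=\gamma_j$, which holds for $(m+2)(m+1)$ pairs. Averaging~\eqref{bessel} over the pairs, and omitting the remaining nonnegative terms, gives~\eqref{bessel2}.
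\end{proof}

\section{Extremal states of length \texorpdfstring{$6m+1$}{6m+1}}

In this section we prove~\eqref{main}. Each proof begins with the instance of~\eqref{scalar1} or~\eqref{scalar2} that it uses, and then compares it with Proposition~\ref{anticode}. For lengths $25$ and $31$ we also need Proposition~\ref{forbidden}.

\subsection{\texorpdfstring{$d(13)$}{d(13)}}

\begin{proposition}\label{p13}
There is no $(13,6)$-state.
\end{proposition}

\begin{proof}
Suppose that there is one. Equation~\eqref{scalar1} for $m=2$ reads
\begin{align*}
6S_1+S_3=39/4.
\end{align*}
By~\eqref{bessel1} we have $S_1+\frac3{13}S_3\le1$. Hence $39/4\le 6S_1+\frac{18}{13}S_3\le6$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{$d(19)$}{d(19)}}

\begin{proposition}\label{p19}
There is no $(19,8)$-state.
\end{proposition}

\begin{proof}
Suppose that there is one. Equation~\eqref{scalar1} for $m=3$ reads
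\begin{align*}
36S_1+8S_3+S_5=57.
\end{align*}
By~\eqref{bessel2} we have $S_1+\frac3{19}S_3+\frac{10}{513}S_5\le1$. Multiplying this by $513/10$ gives
\begin{align*}
57\le\tfrac{513}{10}S_1+\tfrac{81}{10}S_3+S_5\le\tfrac{513}{10},
\end{align*}
a contradiction.
\end{proof}

\subsection{\texorpdfstring{$d(25)$}{d(25)}}

\begin{proposition}\label{p25}
There is no $(25,10)$-state.
\end{proposition}

\begin{proof}
Suppose that there is one. Inequality~\eqref{scalar2} for $m=4$ reads
\begin{align*}
1485S_1+330S_3+45S_5\ge1375/4.
\end{align*}
Here $S_1=0$ by Proposition~\ref{forbidden}, and $S_3+\frac15S_5\le1$ by~\eqref{bessel1}. Hence
\begin{align*}
1375/4\le330S_3+66S_5\le330=1320/4,
\end{align*}
a contradiction.
\end{proof}

\subsection{\texorpdfstring{$d(31)$}{d(31)}}

\begin{proposition}\label{p31}
There is no $(31,12)$-state.
\end{proposition}

\begin{proof}
Suppose that there is one. Inequality~\eqref{scalar2} for $m=5$ reads
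\begin{align*}
12012S_1+3003S_3+572S_5+66S_7\ge25389/4.
\end{align*}
Here $S_1=0$ by Proposition~\ref{forbidden}, and $S_3+\frac5{31}S_5+\frac7{465}S_7\le1$ by~\eqref{bessel2}. Hence
\begin{align*}
25389/4\le4650S_3+750S_5+70S_7\le4650=18600/4,
\end{align*}
a contradiction.
\end{proof}

These arguments do not decide the next case, $n=37$. There $c=13209$, and the values $S_9=726$, $S_{11}=3045$, $S_{13}=21$, with $S_w=0$ for $w<9$, satisfy~\eqref{scalar1}, \eqref{scalar2} and Propositions~\ref{forbidden} and~\ref{anticode}.

\subsection{Lengths up to \texorpdfstring{$22$}{22}}

\begin{table}[ht]
\centering
{\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|*{21}{c}|}\hline
$n$&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22\\\hline
$d(n)$&2&2&2&3&4&3&4&4&4&5&6&\textbf{5}&6&6&6&7&8&\textbf{7}&8&8&8\\\hline
\end{tabular}}
\caption{\label{tab}\small The values of $d(n)$. The upper bounds for the bold entries are Propositions~\ref{p13} and~\ref{p19}.}
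\end{table}

\begin{proposition}
For $2\le n\le22$, the value of $d(n)$ is as in Table~\ref{tab}, and it is attained by a stabilizer state.
\end{proposition}

\begin{proof}
For $n=2$ take a Bell pair. For $3\le n\le22$, a stabilizer state with the listed value of $d$ is an $[[n,0,d]]$ code, and these codes exist by~\cite[Table III]{crss}. The upper bounds follow from~\cite{hgs} for $n=7$, from Propositions~\ref{p13} and~\ref{p19} for $n=13$ and $n=19$, and from~\eqref{rains} for all other $n$.
\end{proof}

\section*{Appendix: two coefficients}

Here we evaluate the numbers $c_{2m+1}$ and $c_{2m}$ from~\eqref{ci}, for $n=6m+1$. We use Lagrange inversion, as is customary for shadow bounds (cf.~\cite{rains98}). By the binomial theorem,
\begin{align*}
\sum_{i\ge0}c_iu^i=2^{-n}\big(3+\sqrt{1+u}\,\big)^n
\end{align*}
as formal power series. Substitute $u=-8t$ with $t:=y(1-y)/(1+y)^2$. Then $\sqrt{1+u}=(1-3y)/(1+y)$, so
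\begin{align*}
\sum_{i\ge0}(-8)^ic_i\,t^i=2^n(1+y)^{-n}.
\end{align*}
The B\"urmann--Lagrange formula states that if $t=y/\phi(y)$ with $\phi(0)\ne0$, then $[t^i]H(y)=\frac1i[y^{i-1}]H'(y)\phi(y)^i$ for $i\ge1$. With $\phi(y)=(1+y)^2/(1-y)$ and $H(y)=(1+y)^{-n}$ we find
\begin{align*}
c_i=(-1)^{i+1}\,2^{n-3i}\,\frac ni\,[y^{i-1}]\,(1+y)^{2i-n-1}(1-y)^{-i}.
\end{align*}
For $i=2m+1$ this gives
\begin{align*}
c_{2m+1}=\frac{n}{4(2m+1)}\,[y^{2m}]\,\frac{1+y}{(1-y^2)^{2m+1}}=\frac{n}{4(2m+1)}\binom{3m}{m}=c,
\end{align*}
and for $i=2m$ it gives
\begin{align*}
c_{2m}=-\frac nm\,[y^{2m-1}]\,\frac{(1-y)^2}{(1-y^2)^{2m+2}}=\frac{2n}{m}\binom{3m}{m-1}=\frac{2n}{2m+1}\binom{3m}{m}=8c.
\end{align*}
This completes the proof of Proposition~\ref{vectors}.

\begin{thebibliography}{99}
\small

\bibitem{ah} G.\ Angl\`es Munn\'e, F.\ Huber, SDP bounds on quantum codes: rational certificates, arXiv:2603.19901 (2026).

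\bibitem{anh} G.\ Angl\`es Munn\'e, A.\ Nemec, F.\ Huber, SDP bounds on quantum codes, arXiv:2408.10323 (2024).

\bibitem{crss} A.\ R.\ Calderbank, E.\ M.\ Rains, P.\ W.\ Shor, N.\ J.\ A.\ Sloane, Quantum error correction via codes over GF(4), \textsl{IEEE Transactions on Information Theory}, 44 (1998), 1369--1387.

\bibitem{cs} J.\ H.\ Conway, N.\ J.\ A.\ Sloane, A new upper bound on the minimal distance of self-dual codes, \textsl{IEEE Transactions on Information Theory}, 36 (1990), 1319--1333.

\bibitem{delsarte} P.\ Delsarte, An algebraic approach to the association schemes of coding theory, \textsl{Philips Research Reports Supplements}, 10 (1973).

\bibitem{grassl} M.\ Grassl, Bounds on the minimum distance of linear codes and quantum codes, \url{http://www.codetables.de}.

\bibitem{hgs} F.\ Huber, O.\ G\"uhne, J.\ Siewert, Absolutely maximally entangled states of seven qubits do not exist, \textsl{Physical Review Letters}, 118 (2017), 200502.

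\bibitem{lewis} A.\ Lewis, The most entangled states of four and seven qubits, arXiv:2611.05757 (2026).

\bibitem{rains98} E.\ M.\ Rains, Shadow bounds for self-dual codes, \textsl{IEEE Transactions on Information Theory}, 44 (1998), 134--139.

\bibitem{rains99} E.\ M.\ Rains, Quantum shadow enumerators, \textsl{IEEE Transactions on Information Theory}, 45 (1999), 2361--2366.

\bibitem{scott} A.\ J.\ Scott, Multipartite entanglement, quantum-error-correcting codes, and entangling power of quantum evolutions, \textsl{Physical Review A}, 69 (2004), 052330.

\bibitem{snzz} F.\ Shi, Y.\ Ning, Q.\ Zhao, X.\ Zhang, Bounds on $k$-uniform quantum states, \textsl{IEEE Transactions on Information Theory}, 71 (2025), 413--425.

\end{thebibliography}
\end{document}
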